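# Short proofs of Eyink's theorems on enstrophy dissipation for the 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink proved a local balance law for functions of the vorticity in weak solutions of the two-dimensional Euler equations. He identified its defect both as a limit of subgrid fluxes and as a limit of third-order structure functions. We obtain the first identification from one application of dominated convergence, and the second from the Leibniz rule in doubled variables. Neither argument uses any differentiability of the velocity. We also give complete elementary proofs of his two companion theorems, on the vanishing of the defect and on inviscid limits in Besov spaces.

## 1. Statements

Let $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ and $Q=(0,T)\times\mathbb T^2$. Fix $\varphi\in C_c^\infty(\mathbb R^2)$ with $\varphi\ge0$ and $\int\varphi=1$. Put
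$$
\varphi_\varepsilon=\varepsilon^{-2}\varphi(\cdot/\varepsilon),\qquad f_\varepsilon=\varphi_\varepsilon*f,\qquad \delta_\ell f(x)=f(x+\ell)-f(x).
$$
Convolutions and increments act in space only.

For a divergence-free field $u$, write $Df=\partial_tf+\operatorname{div}(uf)$. For a test function $\psi$ this means
$$
D\psi=\partial_t\psi+u\cdot\nabla\psi,\qquad \langle Df,\psi\rangle=-\int_Qf\,D\psi .
$$
A *weak Euler solution in vorticity form* is a function $\omega$ with $D\omega=0$, where $u=K*\omega$ and $K$ is the Biot–Savart kernel.

Let
$$
\mathcal H_r=\{h\in C^1(\mathbb R):\ |h'(\xi)|\le C(1+|\xi|^{r-1})\text{ for some }C\}.
$$
Eyink's exponents $p,r$ are listed below, together with an auxiliary exponent $\lambda$.

| $p$ | $r$ | $\lambda$ |
|---|---|---|
| $4/3<p<2$ | $3p/2-1$ | $2p/(2-p)$ |
| $p=2$ | any $r\in[1,2)$ | $2/(2-r)$ |
| $2<p<\infty$ | $p$ | $\infty$ |

Values $r<1$ add nothing, since then $\mathcal H_r\subset\mathcal H_1$. If $\omega$ is bounded, no growth condition is needed, since $h$ can be modified outside a bounded interval.

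The main theorem is the following. The numbering agrees with [E].

**Theorem 1 (local balance).** *Let $\omega\in L^\infty(0,T;L^p)$, $p>4/3$, be a weak Euler solution in vorticity form. Put $\sigma_\varepsilon=(u\omega)_\varepsilon-u_\varepsilon\omega_\varepsilon$.*

*(a) For every $h\in\mathcal H_r\cap C^2$, the limit*
$$
Z_h=\lim_{\varepsilon\to0}\,-h''(\omega_\varepsilon)\nabla\omega_\varepsilon\cdot\sigma_\varepsilon
$$
*exists in $\mathcal D'(Q)$, is independent of $\varphi$, and satisfies*
$$
\partial_th(\omega)+\operatorname{div}(u\,h(\omega))=-Z_h .
$$

*(b) Let $p>2$, and let $Z$ be the defect for $h(\xi)=\xi^2/2$. Then*
$$
S_\varepsilon:=\frac14\int\nabla\varphi_\varepsilon(\ell)\cdot\delta_\ell u\,|\delta_\ell\omega|^2\,d\ell\longrightarrow Z\quad\text{in }\mathcal D'(Q).
$$

**Theorem 2 (conservation).** *If $p\ge2$, every weak Euler solution with $\omega\in L^\infty(0,T;L^p)$ satisfies $Dh(\omega)=0$ for all $h\in\mathcal H_r$. In particular this holds for the DiPerna–Majda solutions.*

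For the third theorem, put $\langle k\rangle=1+|k|$. For $j\ge0$, let $P_j$ be the projection onto the Fourier modes with $2^j\le\langle k\rangle<2^{j+1}$. By Parseval's identity, the usual Besov norms are equivalent to
$$
\|f\|_{B^s_{2,\infty}}=\sup_j2^{js}\|P_jf\|_2,\qquad \|f\|_{B^0_{2,1}}=\sum_j\|P_jf\|_2 .
$$
Set $X=L^2(0,T;B^0_{2,1})$ and $Y=L^2(0,T;B^0_{2,\infty})$. As in [E], $Y$ is understood as the dual of $X$, so measurability in time means measurability of the Fourier coefficients. The pairing satisfies
$$
\langle g,f\rangle=\sum_j\int_QP_jg\,P_jf,\qquad |\langle g,f\rangle|\le\|g\|_X\|f\|_Y. \tag{1}
$$

**Theorem 3 (inviscid limit).** *Let $u^\nu$ be the Leray solutions of the Navier–Stokes equations with viscosity $\nu$ and a fixed divergence-free datum $u_0\in L^2$. Assume*
$$
\sup_{\nu>0}\|u^\nu\|_{L^2(0,T;B^1_{2,\infty})}<\infty .
$$
*Then for every sequence $\nu\to0$ there are a subsequence and a divergence-free field $u$ with the following properties, where $\omega^\nu=\operatorname{curl}u^\nu$ and $\omega=\operatorname{curl}u$.*

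1. *$u\in L^2(0,T;B^1_{2,\infty})\cap\operatorname{Lip}([0,T];H^{-L})$ for all $L>2$. Moreover $u(0)=u_0$, and $u-K*\omega$ is the mean of $u_0$.*
2. *$\omega^\nu\to\omega$ weak-$*$ in $Y$, and strongly in $L^2(0,T;W^{-s,q})$ whenever $2\le q<\infty$ and $s>1-2/q$.*
3. *$u$ is a weak Euler solution in velocity–pressure form.*
4. *For every smooth $\psi$ vanishing at $t=0$ and $t=T$, we have $D\psi\in X$ and $\langle D\psi,\omega\rangle=0$.*

Passing to a subsequence is also part of the statement in [E], as explained there directly after the theorem.

## 2. Previous work and what is new

All three theorems are from Eyink [E]. Theorem 1 adapts the energy balance of Duchon and Robert [DR]. As Eyink notes, Theorem 2 essentially goes back to DiPerna and Lions [DL] and Lions [L, §4.1].

Lopes Filho, Mazzucato and Nussenzveig Lopes [LMN] later studied the problem in the plane. They extended the existence of the enstrophy defect to $L^2(\log L)^{1/4}$, and deduced renormalization for $p\ge2$ from [DL]. Crippa and Spirito [CS] proved renormalization of vanishing-viscosity solutions below $p=2$.

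Our contribution is a simpler proof of Theorem 1. The simplest earlier proof of the full statement that I know is the Duchon–Robert argument as carried out in [E]. The two compare as follows.

| | Earlier proof | Proof in §4 |
|---|---|---|
| Part (a) | Three separate convergence proofs, each with a difference estimate at fixed time and a further bound to integrate in time | One application of dominated convergence, with no difference estimate |
| Part (b) | A second regularized balance and its limit, an auxiliary defect, a cubic algebraic identity, and a further commutator limit | One two-point equation, tested against one function |
| Mollifier in (b) | Even | Not necessarily even |

The proof of (b) gives the exact formula (7) at each positive scale. It does not use the vanishing of $Z$. It applies to any $L^2$ scalar transported by a bounded divergence-free field, including scalars with a nonzero defect.

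The ingredients have precedents. The subsequence argument in (a) is the standard proof that Nemytskii operators are continuous. Two-point equations for smooth flows go back to von Kármán, Howarth and Monin; see Hill [Hi]. They also underlie [DR]. Related exact decompositions of a defect appear in [DDII].

The other two theorems are proved independently of Theorem 1.

* For Theorem 2 we write the commutator as a product of two increments, in the spirit of [CET]. This formula is known (see, for example, the introduction of [FJ]), and I claim no improvement on it. We derive it in full. Compared with [E], it removes the appeal to the DiPerna–Lions lemma, the density argument and the Calderón–Zygmund inequality.
* For Theorem 3 we use Hopf's classical mode-by-mode compactness argument [Ho]. One geometric series then replaces the Aubin–Lions and Rellich–Kondrachov theorems, the Besov embedding theorems and the singular-integral bounds cited in [E].

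## 3. Standard facts

We use the usual integral inequalities and convergence theorems, Parseval's identity, the Arzelà–Ascoli theorem, and the following textbook facts.

**(F1)** If $f\in L^a(Q)$ and $1\le a<\infty$, then $\delta_\ell f\to0$ as $\ell\to0$ and $f_\varepsilon\to f$ as $\varepsilon\to0$, both in $L^a(Q)$.

**(F2)** A convergent sequence in $L^a$ has a subsequence that converges almost everywhere and is dominated by a single function in $L^a$ [B, Theorem 4.9].

**(F3)** Convolution with $|x|^{-1}$ maps $L^p(\mathbb R^2)$ boundedly into $L^{2p/(2-p)}(\mathbb R^2)$ for $1<p<2$. This is the Hardy–Littlewood–Sobolev inequality [LL, Theorem 4.3].

The Biot–Savart kernel satisfies $|K(x)|\le C/|x|$ on $[-\pi,\pi]^2$, so $K\in L^a$ for every $a<2$. Apply (F3) when $p<2$, and Young's inequality when $p\ge2$. In every row of the table in §1 this gives
$$
u\in L^\infty(0,T;L^\lambda),\qquad \frac1\lambda+\frac rp=1. \tag{2}
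$$
Apart from $\operatorname{div}u=0$, this is all that Theorem 1 needs from the Biot–Savart law.

Finally, a divergence-free $u\in H^1$ with curl $\omega$ satisfies $u\cdot\nabla u=\omega\,(-u_2,u_1)+\nabla|u|^2/2$. Therefore
$$
\operatorname{curl}\operatorname{div}(u\otimes u)=\operatorname{div}(u\omega). \tag{3}
$$

## 4. Proof of Theorem 1

### Part (a)

Define $m$ by
$$
\frac1m=\frac1\lambda+\frac1p=1-\frac{r-1}p .
$$
Then $1\le m<\infty$ and $u\omega\in L^\infty(0,T;L^m)$. Mollifying the equation gives $\partial_t\omega_\varepsilon=-\operatorname{div}(u\omega)_\varepsilon$. Hence $\omega_\varepsilon$ is bounded and Lipschitz in $(t,x)$, and
$$
\partial_t\omega_\varepsilon+u_\varepsilon\cdot\nabla\omega_\varepsilon+\operatorname{div}\sigma_\varepsilon=0 .
$$
Multiplying by $h'(\omega_\varepsilon)$, we obtain
$$
\partial_th(\omega_\varepsilon)+\operatorname{div}J_\varepsilon=h''(\omega_\varepsilon)\nabla\omega_\varepsilon\cdot\sigma_\varepsilon,
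\qquad
J_\varepsilon=u_\varepsilon h(\omega_\varepsilon)+h'(\omega_\varepsilon)\sigma_\varepsilon. \tag{4}
$$

Take any sequence $\varepsilon\to0$. By (F1) and (F2), along a subsequence,
$$
\omega_\varepsilon\to\omega,\qquad u_\varepsilon\to u,\qquad (u\omega)_\varepsilon\to u\omega\qquad\text{a.e. in }Q,
$$
with respective majorants $W\in L^p(Q)$, $U\in L^\lambda(Q)$ and $V\in L^m(Q)$. If $\lambda=\infty$, use convergence of $u_\varepsilon$ in $L^1$ and take $U=\|u\|_\infty$. We may assume $W\ge1$.

It follows that $\sigma_\varepsilon\to0$, $h(\omega_\varepsilon)\to h(\omega)$ and $J_\varepsilon\to uh(\omega)$ almost everywhere. Moreover,
$$
|h(\omega_\varepsilon)|+|J_\varepsilon|\le C\,(W^r+UW^r+VW^{r-1}).
$$
The right side is integrable by Hölder's inequality, (2) and the definition of $m$. By dominated convergence, the left side of (4) tends to $Dh(\omega)$ in $\mathcal D'(Q)$.

This limit depends neither on the sequence nor on $\varphi$. So the whole family converges, and $Z_h=-Dh(\omega)$. ∎

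### Part (b)

Here $u$ is bounded, $\omega\in L^2(Q)$, and $D(\omega^2)=-2Z$ by (a). For $\Psi\in C_c^\infty((0,T)\times\mathbb T^2\times\mathbb T^2)$, put
$$
\mathbb D\Psi=\partial_t\Psi+u(x)\cdot\nabla_x\Psi+u(y)\cdot\nabla_y\Psi .
$$
We suppress $t$ from the notation. First,
$$
\iiint\omega(x)\omega(y)\,\mathbb D\Psi\,dx\,dy\,dt=0. \tag{5}
$$
Indeed, for smooth $\alpha$ and $\beta$, the functions $A(t)=\int\omega\alpha$ and $B(t)=\int\omega\beta$ are absolutely continuous, with $A'=\int\omega\,u\cdot\nabla\alpha$ and $B'=\int\omega\,u\cdot\nabla\beta$. For $\Psi=\chi(t)\alpha(x)\beta(y)$, equation (5) is thus the Leibniz rule $(AB)'=A'B+AB'$. A general $\Psi$ is a $C^1$-convergent sum of such products, namely its Fourier series in $(x,y)$.

Now expand the square $|\omega(y)-\omega(x)|^2$. Using (5), $D(\omega^2)=-2Z$ and $\operatorname{div}u=0$, we get
$$
\iiint|\omega(y)-\omega(x)|^2\,\mathbb D\Psi\,dx\,dy\,dt
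=2\Big\langle Z,\int\Psi\,dy\Big\rangle+2\Big\langle Z,\int\Psi\,dx\Big\rangle. \tag{6}
$$

Given $\psi\in C_c^\infty(Q)$, choose $\Psi=\psi(t,x)\varphi_\varepsilon(y-x)$, with $\varphi_\varepsilon$ periodized. Its two marginals are $\psi$ and $\psi_\varepsilon$. Writing $\ell=y-x$, we have
$$
\mathbb D\Psi=\psi\,\nabla\varphi_\varepsilon(\ell)\cdot\delta_\ell u+\varphi_\varepsilon(\ell)\,D\psi .
$$
Thus (6) becomes
$$
\boxed{\ \int_QS_\varepsilon\psi=\Big\langle Z,\frac{\psi+\psi_\varepsilon}2\Big\rangle-\frac14\int\varphi_\varepsilon(\ell)\Big(\int_Q|\delta_\ell\omega|^2D\psi\Big)d\ell .\ } \tag{7}
$$
The first term on the right tends to $\langle Z,\psi\rangle$, because $\psi_\varepsilon\to\psi$ in $C_c^\infty(Q)$. The second tends to zero by (F1), because $D\psi$ is bounded. ∎

## 5. Proof of Theorem 2

Since $p\ge2$, we have $\omega\in L^\infty(0,T;L^2)$. The relation $|\hat u_k|=|\hat\omega_k|/|k|$ for $k\ne0$ and Parseval's identity give
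$$
u\in L^\infty(0,T;H^1),\qquad \|\delta_\ell u\|_{L^2(Q)}\le|\ell|\,\|\omega\|_{L^2(Q)} .
$$
By (3), a solution in velocity form, such as a DiPerna–Majda solution, also satisfies $D\omega=0$.

As before, $\omega_\varepsilon$ is Lipschitz and $\partial_t\omega_\varepsilon=-\operatorname{div}(u\omega)_\varepsilon$. Hence
$$
D\omega_\varepsilon(x)=-\int\nabla\varphi_\varepsilon(\ell)\cdot\delta_{-\ell}u(x)\;\omega(x-\ell)\,d\ell .
$$
Since $\int\nabla\varphi_\varepsilon(\ell)\cdot\delta_{-\ell}u\,d\ell=\operatorname{div}u_\varepsilon=0$, we may replace $\omega(x-\ell)$ by $\delta_{-\ell}\omega(x)$. The Cauchy–Schwarz inequality and (F1) then give
$$
\|D\omega_\varepsilon\|_{L^1(Q)}\le\|\omega\|_{L^2(Q)}\int|z|\,|\nabla\varphi(z)|\,\|\delta_{-\varepsilon z}\omega\|_{L^2(Q)}\,dz\longrightarrow0 .
$$

Suppose first that $h'$ is bounded. Then $Dh(\omega_\varepsilon)=h'(\omega_\varepsilon)D\omega_\varepsilon\to0$ in $L^1(Q)$, while $h(\omega_\varepsilon)\to h(\omega)$ in $L^2(Q)$. As $u\in L^2(Q)$, we conclude that $Dh(\omega)=0$.

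For general $h\in\mathcal H_r$, define $h_n$ by $h_n(0)=h(0)$ and $h_n'=\max(-n,\min(h',n))$. Then $h_n\to h$ pointwise, and $|h_n(\xi)|\le C(1+|\xi|^r)$ uniformly in $n$. By (2), the function $(1+|u|)(1+|\omega|^r)$ is integrable. Dominated convergence in $\int_Qh_n(\omega)D\psi=0$ finishes the proof. ∎

## 6. Proof of Theorem 3

We use only three properties of Leray solutions: the weak equation with its initial datum, the regularity $u^\nu\in L^2(0,T;H^1)$, and the bound $\|u^\nu(t)\|_2\le\|u_0\|_2$. By hypothesis, $\|\omega^\nu\|_Y\le M$ for some $M$ independent of $\nu$.

**Step 1: the limit.** The energy bound controls every Fourier coefficient of $u^\nu$ and of $u^\nu\otimes u^\nu$. The zero mode of $u^\nu$ is constant in time. For $k\ne0$, projecting the equation for the $k$-th mode orthogonally to $k$ removes the pressure. Therefore
$$
|\hat u^\nu_k|\le C,\qquad \Big|\frac d{dt}\hat u^\nu_k\Big|\le C(|k|+\nu|k|^2),
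$$
where $C$ depends only on $\|u_0\|_2$.

By Arzelà–Ascoli and a diagonal argument, there is a subsequence along which each $\hat u_k^\nu$ converges uniformly on $[0,T]$ to a function $\hat u_k$. By Fatou's lemma these coefficients define a field $u$ with
$$
\|u(t)\|_2\le\|u_0\|_2,\qquad u\in L^2(0,T;B^1_{2,\infty}),\qquad \|\omega\|_Y\le M .
$$
This field is divergence-free, equals $u_0$ at time zero and has constant mean. Also,
$$
|\hat u_k(t)-\hat u_k(t')|\le C|k|\,|t-t'| .
$$
Since $\sum_k|k|^2\langle k\rangle^{-2L}<\infty$ for $L>2$, assertion 1 follows.

**Step 2: convergence.** Put $a_j^\nu=\|P_j(\omega^\nu-\omega)\|_{L^2(Q)}$. Then $a_j^\nu\le2M$, and $a_j^\nu\to0$ for each $j$. Consequently
$$
\sum_j2^{-\theta j}a_j^\nu\longrightarrow0\qquad\text{for every }\theta>0. \tag{8}
$$

If $g\in X$ has only finitely many nonzero blocks, then $\langle g,\omega^\nu-\omega\rangle\to0$. Such $g$ are dense in $X$ by dominated convergence, so (1) gives weak-$*$ convergence.

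The block $P_j$ contains $O(4^j)$ modes. Cauchy–Schwarz gives $\|P_jf\|_\infty\le C2^j\|P_jf\|_2$, and hence $\|P_jf\|_q\le C2^{j(1-2/q)}\|P_jf\|_2$. Applying this to $(1-\Delta)^{-s/2}f$ yields
$$
\|P_jf\|_{W^{-s,q}}\le C\,2^{-j(s-1+2/q)}\|P_jf\|_2 .
$$
The same bound holds under the convention $W^{-s,q}=B^{-s}_{q,q}$ used in [E], because $P_jf$ meets boundedly many smooth dyadic blocks, all at frequency comparable to $2^j$. Now (8) with $\theta=s-1+2/q$ completes assertion 2.

Since $u^\nu-u=K*(\omega^\nu-\omega)$, taking $\theta=1/2$ in (8) also gives
$$
u^\nu\to u\quad\text{in }L^2(0,T;H^{1/2}). \tag{9}
$$

**Step 3: the equations.** By (9), $u^\nu\otimes u^\nu\to u\otimes u$ in $L^1(Q)$. Also $\nu\Delta u^\nu\to0$ in distributions. Passing to the limit against divergence-free test fields proves assertion 3.

Use the norm $\|f\|_{H^{1/2}}^2=\sum_k\langle k\rangle|\hat f_k|^2$. Since $\langle k+l\rangle\le\langle k\rangle\langle l\rangle$, multiplication by $e^{il\cdot x}$ has norm at most $\langle l\rangle^{1/2}$ on $H^{1/2}$. Also $\|P_jf\|_2\le C2^{-j/2}\|f\|_{H^{1/2}}$. For smooth $b$ we therefore have
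$$
\|bf\|_{B^0_{2,1}}\le C\|bf\|_{H^{1/2}}\le C\Big(\sum_l\langle l\rangle^{1/2}|\hat b_l|\Big)\|f\|_{H^{1/2}} .
$$
Apply this with $b=\partial_i\psi(t)$. Together with (9), it shows that $D\psi\in X$ and that
$$
g^\nu:=\partial_t\psi+u^\nu\cdot\nabla\psi+\nu\Delta\psi\longrightarrow D\psi\quad\text{in }X .
$$

By (3), the curl of the Navier–Stokes equation reads $\langle g^\nu,\omega^\nu\rangle=0$. Hence
$$
|\langle D\psi,\omega\rangle|\le|\langle D\psi,\omega-\omega^\nu\rangle|+M\|D\psi-g^\nu\|_X\longrightarrow0 .
$$
This proves assertion 4. By (1), $\langle D\psi,\cdot\rangle$ is a continuous linear functional on $Y$, as required in [E]. ∎
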